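\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newenvironment{proclaim}[1]{\par\bigskip\noindent{\bf #1.}\ \it}{\par\medskip}
\newcommand\Z{\mathbb Z}
\newcommand\dd{\partial}
\newcommand\ov{\overline}
\newcommand\ssm{\smallsetminus}
\newcommand\eps{\varepsilon}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\Ent{\mathbf H}
\newcommand\St{\mathcal S}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\diam{\operatorname{diam}}

\title{\textbf{Boundaries of normal subgroups and\\ the Vershik--Malyutin conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boundary of a finitely generated non-abelian free normal subgroup with trivial centralizer is the Poisson--Furstenberg boundary of every nondegenerate random walk of finite entropy on the ambient group. This was conjectured by Vershik and Malyutin; by a theorem of Chawla and Frisch, the entropy condition cannot be omitted. The result holds for every normal subgroup that is non-elementary hyperbolic, or finitely generated with infinitely many ends. For an arbitrary nondegenerate measure, we also solve the problem of pointwise convergence and show that every choice of coset representatives gives a stable normal form.
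\end{abstract}

\section*{Introduction}

\subsection{Groups with a normal free subgroup and their boundaries}

Let $G$ be a countable group and $\mu$ a probability measure on $G$. We assume that $\mu$ is \emph{nondegenerate}: every element of $G$ is a product of elements of its support. The random walk is $\tau_n=g_1\cdots g_n$, with independent increments $g_i$ of law $\mu$. Its entropy is $\Ent(\mu)=-\sum_g\mu(g)\log\mu(g)$. A \emph{$\mu$-boundary} is an equivariant quotient of the Poisson--Furstenberg boundary (PF-boundary), and it is \emph{maximal} if it is the whole PF-boundary. A compact metric $G$-space with a $\mu$-stationary measure $\nu$ is a $\mu$-boundary if the measures $\tau_n\nu$ almost surely (a.s.) tend to a point measure $\delta_{w(\tau)}$.

Vershik and Malyutin~\cite{VM} proved that if $F$ is a normal free subgroup of $G$ of finite rank at least two, then $\dd F$ is a $\mu$-boundary. They left two questions open. First, they conjectured that $\dd F$ is maximal whenever $G\to\Aut(F)$ is injective. Second, they asked whether the images $\tau_n(f)$ of some point $f\in F\cup\dd F$ converge a.s.\ to $w(\tau)$. They obtained convergence for semidirect products $F\rtimes A$ in which $A$ fixes a nontrivial element of $F$. From this they deduced that the Markov--Ivanovsky normal form for braids is stable in the sense of~\cite{Ve}.

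Maximality has been known in special cases. For $G=F$, and for any non-elementary hyperbolic group with its own boundary, it is due to Kaimanovich~\cite{Ka} under finite entropy and finite logarithmic moment, and to Chawla, Forghani, Frisch and Tiozzo~\cite{CFFT} under finite entropy alone. For braid groups and measures with finite first moment, it is noted in~\cite{VM} to follow from~\cite{KM,FM}. Gautero and Math\'eus~\cite{GM} proved it, also under finite first moment, for cyclic extensions of free groups, for extensions by groups of polynomially growing automorphisms, and for certain cyclic extensions of hyperbolic groups.

Genevois~\cite{Ge} and Genevois and Horbez~\cite{GH} showed that automorphism groups of non-elementary hyperbolic groups, and of finitely generated groups with infinitely many ends, are acylindrically hyperbolic. Together with~\cite{CFFT}, this realizes their PF-boundaries on the boundaries of auxiliary hyperbolic spaces, such as those built from projection complexes. It does not relate them to $\dd F$.

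\subsection{Statement of results}

Throughout the paper, $N$ is a normal subgroup of the countable group $G$, of one of two kinds:
\begin{itemize}
\item a non-elementary hyperbolic group, with $\dd N$ its Gromov boundary;
\item a finitely generated group with infinitely many ends, with $\dd N$ its space of ends.
\end{itemize}
The group $G$ acts on $\ov N=N\cup\dd N$ by conjugation. The kernel of $G\to\Aut(N)$ is the centralizer $C$ of $N$. An element $u\in N$ is \emph{loxodromic} if $u^j$ and $u^{-j}$ tend to distinct points $u^+,u^-\in\dd N$. In a hyperbolic group this means that $u$ has infinite order.

\paragraph{Pointwise convergence.} The first theorem needs no moment or entropy condition.

\begin{proclaim}{Theorem~1}
Let $\mu$ be a nondegenerate measure on $G$. There is a unique $\mu$-stationary measure $\nu$ on $\dd N$. It has no atoms and has full support, and $(\dd N,\nu)$ is a $\mu$-boundary. Moreover:
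\begin{itemize}
\item[\rm(a)] for every $x\in\dd N$, a.s.\ $\tau_nx\to w(\tau)$;
\item[\rm(b)] for every loxodromic $f\in N$, a.s.\ $\tau_nf\tau_n^{-1}\to w(\tau)$;
\item[\rm(c)] for every set $R$ of coset representatives of $N$ in $G$, if we write $\tau_n=x_nr_n$ with $x_n\in N$ and $r_n\in R$, then a.s.\ $x_n\to w(\tau)$.
\end{itemize}
\end{proclaim}

For a free group $N$, the assertions preceding (a) are those of \cite[Theorem~1]{VM}. Parts (a) and (b) answer the second question for every point of $\ov N$ other than the identity. Part (c) removes both the splitting and the fixed element from the hypotheses of \cite[Theorem~2]{VM}.

\paragraph{Maximality.} Our main result is the following.

\begin{proclaim}{Theorem~2}
Let $\mu$ be a nondegenerate measure of finite entropy on $G$.
\begin{itemize}
\item[\rm(a)] The pair $(\dd N,\nu)$ is the PF-boundary of the induced walk on $G/C$. In particular, if $G\to\Aut(N)$ is injective, then it is the PF-boundary of $(G,\mu)$.
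\item[\rm(b)] In general, let $\Pi$ be the PF-boundary of the induced walk on $G/N$. The PF-boundary of $(G,\mu)$ is $\dd N\times\Pi$, with the joint distribution of the two boundary points of the path.
\end{itemize}
\end{proclaim}

Thus the conjecture holds for all measures of finite entropy. The group $G$ need not be finitely generated, and nothing is assumed about its image in $\Out(N)$. For example, the PF-boundary of $\Aut(F_k)$, $k\ge2$, is the space $\dd F_k$ of infinite reduced words. By (a), the boundary $\dd N$ is maximal for $G$ exactly when $C$ acts trivially on the PF-boundary of $G$.

Without the entropy condition the conjecture is false for every $G$. This follows from the work of Chawla and Frisch~\cite{CF}; see Remark~7.1.

\paragraph{Stable normal forms.} Let $1=G_0<G_1<\dots<G_m$ be normal subgroups of $G$ such that $G/G_m$ is abelian and each $Q_i=G_i/G_{i-1}$ is free of finite rank at least two. Choose a basis of $Q_i$ and coset representatives for $Q_i$ in $G/G_{i-1}$. The image of $g\in G$ in $G/G_{i-1}$ is then the product of a reduced word $V_i(g)\in Q_i$ and a representative.

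\begin{proclaim}{Theorem~3}
For every nondegenerate $\mu$, each sequence $V_i(\tau_n)$ converges a.s.\ to an infinite reduced word. If $\Ent(\mu)<\infty$, then the $m$ limit words realize the PF-boundary of $(G,\mu)$. If, in addition, the centralizer of $G_1$ is central in $G$, then the first limit word alone realizes it.
\end{proclaim}

For a pure braid group, the words $V_i$ are the non-cyclic parts of the Markov--Ivanovsky form, and the last assertion applies.

\subsection{The method}

We let $N$ act on a tree. We find two open subsets of $\dd N$ whose images under \emph{every} automorphism are separated by an edge of the tree, and we call such a pair a gate. Gates are a boundary counterpart of the ``persistence of long intersections'' of Genevois and Horbez~\cite{GH}, and our division into cases follows~\cite{Ge,GH}. For groups with infinitely many ends the construction rests on Lemma~2.4, a version of the bounded cancellation lemma of Cooper~\cite{Co} with a linear bound as in~\cite{BFH}.

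Theorem~1 follows from a ping-pong argument modelled on Gou\"ezel's pivoting~\cite{Go}. For Theorem~2, we measure the progress of the walk by counting the translates of a gate that it has passed. Up to a bounded error, the number of translates between two positions depends only on the increment. The idea of encoding a position by a sum of such lengths, which has sublinear entropy, comes from Forghani and Tiozzo~\cite{FT} and from~\cite{CFFT}. When $N$ is one-ended and $\Out(N)$ is finite, Theorem~2(a) is a case of the main theorem of~\cite{CFFT}, which we quote.

\section{The group $N$ and its trees. Definitions}

\paragraph{1.1. The compactification.}
Fix a finite symmetric generating set $S$ of $N$. Let $X$ be the Cayley graph and $B_R$ its ball of radius $R$ about $1$. Fix a metric $\rho$ on the compact space $\ov N$; all diameters refer to $\rho$. Left translations and automorphisms of $N$ extend to homeomorphisms of $\ov N$. On $\dd N$, conjugation by $\gamma\in N$ agrees with left translation by $\gamma$, and $\alpha(\gamma\xi)=\alpha(\gamma)\alpha(\xi)$ for $\alpha\in\Aut(N)$. The following facts are standard for both kinds of boundary (see~\cite{Tu,Wo}).
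\begin{itemize}
\item[(B1)] If $\gamma_j\to a\in\dd N$ and $\gamma_j^{-1}\to b$, then $\gamma_jx\to a$ uniformly on compact subsets of $\ov N\ssm\{b\}$.
\item[(B2)] The space $\dd N$ has no isolated points, and the pairs $(u^-,u^+)$ with $u$ loxodromic are dense in $\dd N\times\dd N$.
\item[(B3)] The diameter of a geodesic segment of $X$ that misses $B_R$ tends to zero uniformly as $R\to\infty$.
\item[(B4)] If $F\subset N$ is finite, then each point of $\dd N$ has a neighbourhood $O$ such that $O\cap N$ lies in one component of $X\ssm F$.
\end{itemize}
From (B1) and (B2) we obtain:
\begin{itemize}
\item[(B5)] Every proper closed subset of $\dd N$ can be moved into any nonempty open subset by an element of $N$.
\end{itemize}
They also show that the centralizer in $N$ of a subgroup of finite index is finite, since it fixes all the points $u^\pm$. Let $M$ be the complement in $\dd N$ of the countable set of all points $u^\pm$. It is dense and $\Aut(N)$-invariant.

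\paragraph{1.2. Four cases.}
The group $N$ falls under one of the following cases. Free groups need only Case~1.

\smallskip\noindent\emph{Case 0: $N$ is one-ended and hyperbolic, and $\Out(N)$ is finite.} No tree is used here.

\smallskip\noindent\emph{Case 1: $N$ has infinitely many ends.} Stallings' theorem~\cite{St} gives a tree $T$ on which $N$ acts with one orbit of edges and finite edge stabilizers.

\smallskip\noindent\emph{Case 2: $N$ is one-ended and hyperbolic, it is not virtually a surface group, and $\Out(N)$ is infinite.} Let $T$ be Bowditch's canonical JSJ tree. Its edge stabilizers are two-ended, it is nontrivial, and $\Aut(N)$ acts on it so that $\alpha(\gamma v)=\alpha(\gamma)\alpha(v)$. See \cite[Theorem~0.1]{Bo} and \cite[Section~2]{Ge}.

\smallskip\noindent\emph{Case 3: $N$ is virtually a surface group.} In Sections~2--4 we replace $N$ by a characteristic subgroup $N_0$ of finite index that is the fundamental group of a closed orientable hyperbolic surface. We take for $T$ the tree dual to the lifts of a simple closed geodesic. The replacement is harmless. Only Propositions~4.1 and~4.2 are used afterwards, they concern the action of $\Aut(N)$ on $\dd N=\dd N_0$, and the restriction $\Aut(N)\to\Aut(N_0)$ has finite kernel. Indeed, if $\alpha$ is trivial on $N_0$, then $s^{-1}\alpha(s)$ centralizes $N_0$ for each $s\in S$.

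\smallskip
In Cases 1--3, the action on $T$ has no inversions, no fixed vertex, and finitely many orbits of edges. We write $N_e$ for the stabilizer of an edge $e$, and $\|\gamma\|$ for translation length in $T$.

\paragraph{1.3. Half-spaces.}
Fix a vertex $o\in T$. For an oriented edge $e$, let $\bar e$ be the reverse edge and $T(e)$ the half-tree to which $e$ points. Put
$$X(e)=\{x\in N: xo\in T(e)\},\qquad H(e)=M\cap\ov{X(e)}.$$
We call $H(e)$ a \emph{half-space}. Clearly $\gamma H(e)=H(\gamma e)$, and $T(e)\subset T(e')$ implies $H(e)\subset H(e')$. The \emph{wall} $W(e)$ is the set of $x\in N$ such that $e$ lies on $[xo,xso]$ for some $s\in S$. It is a finite union of cosets $N_ex$, and it meets every path from $X(e)$ to $X(\bar e)$.

\paragraph{1.4. Gates.}
For nonempty open subsets $U^-,U^+$ of $\dd N$ or of $M$, let $I(U^-,U^+)$ be the set of oriented edges $e$ with
$$U^-\cap M\subset H(\bar e),\qquad U^+\cap M\subset H(e).$$
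A \emph{pair} $P=(U^-,U^+)$ will mean two disjoint nonempty open subsets of $\dd N$. Note that $I(\alpha(\gamma P))=\alpha(\gamma)I(\alpha P)$ for $\gamma\in N$ and $\alpha\in\Aut(N)$.

A pair $P$ is a \emph{gate} if $I(\alpha P)\ne\varnothing$ for all $\alpha\in\Aut(N)$. A gate is \emph{proper} if, for each finite set $E$ of edges, only finitely many $\alpha\in\Aut(N)$ satisfy $I(\alpha P)\subset E$. Both properties pass to $N$-translates.

\section{Trees. Lemmas}

In this section and the next, we are in one of Cases 1--3.

\begin{proclaim}{2.1. Lemma}
\begin{itemize}
\item[\rm1)] If $\xi\in\dd N$ is not a limit point of $N_e$, then it has a neighbourhood $O$ such that $O\cap N$ lies in $X(e)$ or in $X(\bar e)$. The sets $H(e)$ and $H(\bar e)$ partition $M$, are open in $M$, and do not depend on $o$.
\item[\rm2)] For each $\eps>0$, only finitely many edges $e$ have both $\diam H(e)>\eps$ and $\diam H(\bar e)>\eps$.
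\item[\rm3)] There is $\kappa\ge1$ such that each segment of $T$ of length $\kappa$ has finite pointwise stabilizer.
\end{itemize}
\end{proclaim}

\begin{proof}
1) In Case~1 the wall is finite and (B4) applies. In the other cases $N$ is hyperbolic. If $x_j\in X(e)$ and $y_j\in X(\bar e)$ both tend to $\xi$, then so do the geodesics $[x_j,y_j]$. These meet $W(e)$, so $\xi$ is a limit point of $N_e$. No limit point of $N_e$ lies in $M$, which gives the partition and the openness. A change of $o$ alters $X(e)$ only within finitely many cosets $N_ex$, so it does not alter $H(e)$.

2) Given $R$, all but finitely many edges can be oriented so that $X(e)$ misses $B_R$. Then $W(e)$ misses $B_{R-1}$. The walls are quasiconvex with a common constant $Q$, because the edge groups are finite, or two-ended in a hyperbolic group, and there are finitely many orbits of edges. For $x,y\in X(e)$, choose $x',y'\in W(e)$ on geodesics $[1,x]$ and $[1,y]$. The geodesics $[x,x']$, $[x',y']$ and $[y',y]$ miss $B_{R-1-Q}$. By (B3), $\diam X(e)\le\eps$ if $R$ is large.

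3) In Case~1 take $\kappa=1$. Otherwise $N_e$ has finite index in the stabilizer $E_e$ of its two limit points. If an element of infinite order fixes both $e$ and $\gamma e$, then $\gamma\in E_e$. Such an element therefore fixes at most $\sum[E_e:N_e]$ edges, where the sum is over representatives of the orbits. If $\kappa$ exceeds this sum, the stabilizer of a segment of length $\kappa$ is a torsion subgroup of a two-ended group, and so is finite.
\end{proof}

It follows that any two half-spaces are nested, or disjoint, or cover $M$. In particular, \emph{the half-spaces that contain one given point and omit another are linearly ordered by inclusion}.

\begin{proclaim}{2.2. Lemma}
The set $I(U^-,U^+)$ is empty or is a finite, consistently oriented segment of $T$.
\end{proclaim}

\begin{proof}
Take $\xi\in U^-\cap M$ and $\eta\in U^+\cap M$. The half-trees of two edges of $I=I(U^-,U^+)$ are not disjoint, because both half-spaces contain $\eta$. Their complements are not disjoint either, because of $\xi$. So the half-trees are nested, and every edge between the two edges also belongs to $I$. Hence $I$ is a consistently oriented geodesic.

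Suppose it contains a ray, say with $T(e_1)\supset T(e_2)\supset\cdots$; the other direction is symmetric. Each edge of $T$ has some $T(e_j)$ on one side, so no edge separates two points of $U^+\cap M$. But (B5) gives $\gamma$ with $\gamma\xi,\gamma\eta\in U^+$, and $\gamma e_1$ separates these points.
\end{proof}

We say that pairs $P_i=(U_i^-,U_i^+)$, $1\le i\le m$, form a \emph{chain} if
$$U_i^+\cup U_{i+1}^-=\dd N,\qquad U_i^+\cap U_{i+1}^-\ne\varnothing\qquad(1\le i<m).$$
Along a chain the sets $U_i^-$ increase and the sets $U_i^+$ decrease.

\begin{proclaim}{2.3. Lemma}
Any finitely many pairs have $N$-translates that form a chain. For a chain $P_1,\dots,P_m$ and any $\alpha\in\Aut(N)$, the sets $I(\alpha P_i)$ are disjoint subsets of $I(\alpha U_1^-,\alpha U_m^+)$.
\end{proclaim}

\begin{proof}
Use (B5) successively to move $\dd N\ssm U_{i+1}^-$ into an open proper subset of $U_i^+$. The inclusion in the second assertion follows from monotonicity. For $i<j$, the open set $U_i^+\cap U_j^-$ is nonempty and so meets $M$. Hence no edge belongs to both $I(\alpha P_i)$ and $I(\alpha P_j)$.
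\end{proof}

We write $\mathcal N_r(e)$ for the closed $r$-neighbourhood in $T$ of the closed edge $e$.

\begin{proclaim}{2.4. Lemma (on cancellation)}
Let a group act on a connected graph $Y$, and on a tree $T$ with one orbit of edges. Let $f:Y\to T$ be an equivariant map that sends each edge to an edge or a vertex. Suppose that exactly $c<\infty$ edges of $Y$ lie over each edge $e$ of $T$. Then these edges lie in one component of $f^{-1}(\mathcal N_c(e))$.
\end{proclaim}

\begin{proof}
For edges $x,y$ over $e$, let $\delta(x,y)$ be the least integer $r\ge0$ such that $x$ and $y$ lie in one component of $f^{-1}(\mathcal N_r(e))$. As $r$ grows, the partition of the $c$ edges by components becomes coarser. So $\delta$ takes at most $c-1$ positive values. By equivariance, the set of values does not depend on $e$. It suffices to show that if $D\ge2$ is a value, then so is $D-1$.

Let $\delta(x,y)=D$, and join $x$ to $y$ by an edge path in $f^{-1}(\mathcal N_D(e))$. Each excursion of its image away from $e$ begins and ends by crossing the same edge $e_1$ adjacent to $e$, and stays in $\mathcal N_{D-1}(e_1)$. So the first and last edges $x_1,y_1$ of the excursion satisfy $\delta(x_1,y_1)\le D-1$. Suppose that this inequality is strict for every excursion. Then each excursion can be replaced by a path over $\mathcal N_{D-2}(e_1)\subset\mathcal N_{D-1}(e)$. This gives $\delta(x,y)\le D-1$, a contradiction.
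\end{proof}

\section{A theorem about gates}

\begin{proclaim}{3.1. Theorem}
In each of Cases 1--3 there is a proper gate.
\end{proclaim}

We first construct a gate, separately in each case, and then make it proper.

\begin{proclaim}{Claim~(1)}
In Case~1 there is a gate.
\end{proclaim}

\begin{proof}
Let $\alpha\in\Aut(N)$, and let $L$ be the maximum of $\|\alpha(u)\|$ over $u\in S\cup S^2$. If the characteristic subtrees (axes or fixed sets) of two isometries are at distance $d>0$, then their product has translation length at least $2d$; see~\cite{CM}. So the $L$-neighbourhoods of the characteristic subtrees of the $\alpha(s)$, $s\in S$, meet pairwise. They therefore have a common vertex $v$. As $N$ fixes no vertex, we have found $v$ and $u\in S\cup S^2$ with
\begin{equation}\label{suit}
1\le\lambda:=\max_{s\in S}d(v,\alpha(s)v)\le3\|\alpha(u)\|.
\end{equation}
Say that $u$ \emph{suits} $\alpha$ if \eqref{suit} holds for some $v$. Fix an element $u$ that suits some $\alpha_0$. We construct a pair $P_u$ with $I(\alpha P_u)\ne\varnothing$ for every $\alpha$ that $u$ suits. Lemma~2.3 then combines the finitely many pairs $P_u$ into a gate.

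Take an edge on the axis of $\alpha_0(u)$. Let $F$ be the finite set of $x\in N$ such that this edge lies on $[\alpha_0(x)o,\alpha_0(xs)o]$ for some $s\in S$. For large $j$, the set $F$ separates $u^{-j}$ from $u^j$ in $X$. Let $p$ be a path in $X$ from $1$ to $u$. There are then distinct components $V^-,V^+$ of $X\ssm F$ with $u^{\pm j}p\subset V^\pm$ for all large $j$. Let $q$ be the order of an edge stabilizer, and let $F\subset B_\ell$. Choose $m$ with
$$u^{\pm m}p\subset V^\pm,\qquad m>1+3(\ell+q|S|).$$
The path $p$ misses both $u^mV^+$ and $u^{-m}V^-$. Let $U^\pm\subset\dd N$ be the set of limit points of $u^{\pm m}V^\pm$. These sets are nonempty, and they are open by (B4). Put $P_u=(U^-,U^+)$.

Now let $\alpha$ and $v$ satisfy \eqref{suit}. Extend $f(x)=\alpha(x)v$ linearly over the edges of $X$, and subdivide $X$ so that Lemma~2.4 applies. An edge over $e$ is specified by a generator $s$, an edge $e'$ of $[v,\alpha(s)v]$, and an element $x$ with $\alpha(x)e'=e$. Hence $c\le q|S|\lambda$.

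Let $e$ be an edge of the axis of $\alpha(u)$ that lies on $[v,\alpha(u)v]$, oriented in the direction of translation. For $x\in F$ we have
$$d\bigl(e,f(u^{\pm m}x)\bigr)\ge(m-1)\|\alpha(u)\|-\ell\lambda>q|S|\lambda\ge c.$$
By Lemma~2.4, all edges over $e$ lie in one connected set that misses $u^mF$ and $u^{-m}F$. One of these edges lies on $p$, so this set misses the components $u^{\pm m}V^\pm$. Therefore each of the connected sets $f(u^{\pm m}V^\pm)$ lies on one side of $e$. As they contain $\alpha(u)^{\pm j}v$ for large $j$, we get
$$f(u^mV^+)\subset T(e),\qquad f(u^{-m}V^-)\subset T(\bar e).$$
Half-spaces do not depend on the base vertex, so $e\in I(\alpha P_u)$. For $\alpha=\alpha_0$, this also shows that the open sets $U^\pm$ are disjoint.
\end{proof}

\begin{proclaim}{Claim~(2)}
In Cases~2 and~3 there is a gate.
\end{proclaim}

\begin{proof}
In Case~2, choose $u\in N$ with $\|u\|>0$, and an edge $e$ of its axis oriented in the direction of translation. No nontrivial power of $u$ lies in $N_e$, so $u^\pm$ are not limit points of $N_e$. By Lemma~2.1, these points have neighbourhoods $U^\pm$ with $e\in I(U^-,U^+)$. Since $\Aut(N)$ acts on $T$, we have $\alpha H(e)=H(\alpha e)$. Thus $\alpha e\in I(\alpha U^-,\alpha U^+)$.

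In Case~3, $\dd N$ is the circle at infinity of the hyperbolic plane. The half-spaces are the traces on $M$ of the arcs cut off by the lifts of a simple closed geodesic. A homeomorphism of the circle preserves linking. So $\alpha^{-1}$ carries the endpoints of these lifts to the endpoints of the lifts of another simple closed geodesic. It therefore suffices to find arcs $U^\pm$ that are separated by some lift of each simple closed geodesic.

Take a filling closed geodesic. It is not simple, and it crosses every simple closed geodesic. Let $A$ be a lift, and let $J\subset A$ be a compact segment that projects onto it. Let $\mathcal L$ be the set of geodesics that meet $J$ and cross none of their own $N$-translates. This set is compact and does not contain $A$. So its members cross $A$ and share no endpoint with $A$. By compactness, there are disjoint open arcs $U^\pm$ about the endpoints of $A$ that contain no endpoint of a member of $\mathcal L$. Each member of $\mathcal L$ separates $U^-$ from $U^+$, and each simple closed geodesic has a lift in $\mathcal L$.
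\end{proof}

\begin{proof}[Proof of Theorem~3.1]
A chain of $\kappa$ translates of a gate gives a pair $P=(U^-,U^+)$ such that $I(\alpha P)$ has at least $\kappa$ edges for every $\alpha$.

By (B2), there is a loxodromic $t$ with $t^\pm\in U^\pm$ and $st^+\ne t^-$ for all $s\in S$. By (B1), for large $j$ the elements $t^j$ and $t^jst^j$, $s\in S$, map $\dd N\ssm U^-$ into $U^+$. Denote them by $t_1,\dots,t_r$. They generate $N$ and satisfy $t_iU^+\subset U^+$ and $U^-\subset t_iU^-$. Put $\gamma_0=1$, $\gamma_i=t_1\cdots t_i$, and $P^*=(U^-,\gamma_rU^+)$. The two sets of $P^*$ are contained in the corresponding sets of each $\gamma_iP$. Hence
$$\alpha(\gamma_i)I(\alpha P)\subset I(\alpha P^*)\qquad(0\le i\le r).$$
Suppose that $I(\alpha P^*)$ lies in a given finite set $E$. By Lemma~2.2, each $\alpha(\gamma_i)$ maps a segment of length $\kappa$ in $E$ to another such segment. By part~3) of Lemma~2.1, only finitely many elements of $N$ do this. The $\gamma_i$ generate $N$, so there are finitely many possibilities for $\alpha$.
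\end{proof}

\section{The action of automorphisms on the boundary}

We derive two consequences of Theorem~3.1, one for each of Theorems~1 and~2.

\begin{proclaim}{4.1. Proposition}
In all four cases, for each $\eps>0$ there are $k\ge192$ and disjoint nonempty open sets $A_1,\dots,A_k\subset\dd N$ such that for every $\alpha\in\Aut(N)$
$$\#\{(i,j):A_i\cap\alpha A_j\ne\varnothing\}\le k^2/64,\qquad\#\{j:\diam\alpha A_j>\eps\}\le k/64.$$
\end{proclaim}

\begin{proof}
In Cases 1--3, let $(U^-,U^+)$ be a gate. Take $k\ge192$ disjoint nonempty open sets $O_i$, and choose $\gamma_i$ with $\gamma_i(\dd N\ssm U^-)\subset O_i$. Put $A_i=\gamma_iU^+\subset O_i$, so that $A_j\subset\gamma_iU^-$ for $j\ne i$. For each $\alpha$ and $i$, some half-space $Z_i^\alpha$ then contains $\alpha A_i\cap M$ and misses the other sets $\alpha A_j$. For fixed $\alpha$, no two of these half-spaces are nested or cover $M$. So they are pairwise disjoint.

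If $A_i$ meets $\alpha A_j$, then $Z_i^{\rm id}$ meets $Z_j^\alpha$. Then the first is contained in the second, or contains it, or the two cover $M$. By disjointness, each alternative occurs for at most $k$ pairs $(i,j)$. The total is at most $3k\le k^2/64$.

If $\diam\alpha A_j>\eps$, then $\diam Z_j^\alpha>\eps$. If there are at least two such indices, the complements of their half-spaces also have diameter greater than $\eps$. By part~2) of Lemma~2.1, the number of such indices is bounded in terms of $\eps$ alone. It remains to take $k$ large.

In Case~0, fix $k=192$ distinct points $p_i\in\dd N$, and let $A_i$ be the ball of radius $1/m$ about $p_i$. Suppose that for each large $m$ some $\alpha_m$ violates the conclusion. Since $\Out(N)$ is finite, (B1) lets us pass to a subsequence that is either constant or converges to a point $a$ locally uniformly off a point $b$. In the first case, for large $m$ the set $A_i$ meets $\alpha_mA_j$ only if $p_i=\alpha_mp_j$, and all the diameters are small. In the second case, for large $m$ it meets $\alpha_mA_j$ only if $p_i=a$ or $p_j=b$, and $\diam\alpha_mA_j>\eps$ only if $p_j=b$. Either way the conclusion holds, a contradiction.
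\end{proof}

\begin{proclaim}{4.2. Proposition}
In Cases 1--3 there are half-spaces
$$\varnothing\ne H_+\subsetneq H_0\subsetneq H_-\ne M$$
and a finite set $\Phi\subset\Aut(N)$ with the following properties.
\begin{itemize}
\item[\rm1)] Let $\alpha\notin\Phi$. If some $\xi\in M$ lies outside $H_-\cup\alpha H_-$ and some $\eta$ lies in $H_+\cap\alpha H_+$, then $\alpha H_-\subset H_0$ or $H_0\subset\alpha H_+$.
\item[\rm2)] For each $\beta\in\Aut(N)$, only finitely many $\alpha$ satisfy both $\alpha H_-\subset H_0$ and $\beta H_0\subset\alpha H_+$.
\end{itemize}
\end{proclaim}

\begin{proof}
Take a chain $P_1,\dots,P_5$ of proper gates. Let $H_-,H_0,H_+$ be the half-spaces of edges chosen in $I(P_1),I(P_3),I(P_5)$, respectively. By the definition of a chain,
$$M\ssm H_-\subset U_2^-,\quad H_0\subset U_2^+,\qquad M\ssm H_0\subset U_4^-,\quad H_+\subset U_4^+.$$
Consequently, for every $\alpha$,
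\begin{equation}\label{sand}
\begin{aligned}
\alpha H_0\subset H(e)\subset\alpha H_-&\quad\text{if }e\in I(\alpha P_2),\\
\alpha H_+\subset H(e)\subset\alpha H_0&\quad\text{if }e\in I(\alpha P_4).
\end{aligned}
\end{equation}
In particular $H_+\subset H_0\subset H_-$. These inclusions are strict, as the points of $M$ in $U_3^+\cap U_4^-$ and in $U_1^+\cap U_2^-$ show.

1) By Lemma~2.2, the set $E$ of edges with $H_+\subset H(e)\subset H_-$ is finite. Let $\Phi$ consist of those $\alpha$ for which at least one of $I(\alpha^{-1}P_2)$, $I(\alpha^{-1}P_4)$, $I(\alpha P_2)$ lies in $E$. It is finite because the gates are proper. Let $\alpha\notin\Phi$, and suppose that neither conclusion holds.

Take $e\in I(\alpha^{-1}P_4)\ssm E$. By \eqref{sand},
$$H_+\subset\alpha H(e)\subset H_0.$$
The half-spaces $H(e)$, $H_-$ and $H_+$ all contain $\alpha^{-1}\eta$ and omit $\alpha^{-1}\xi$, so they are nested. Since $e\notin E$, either $H_-\subset H(e)$ or $H(e)\subset H_+$. The first would give $\alpha H_-\subset H_0$. So the second holds, and $H_+\subset\alpha H_+$.

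Now take $e'\in I(\alpha^{-1}P_2)\ssm E$, so that
$$H_0\subset\alpha H(e')\subset H_-.$$
As before, $H(e')\subset H_+$ or $H_-\subset H(e')$. The first would give $H_0\subset\alpha H_+$. So the second holds, and $\alpha H_-\subset H_-$.

We have shown that $H_+\subset\alpha H_+\subset\alpha H_-\subset H_-$. By \eqref{sand}, $I(\alpha P_2)\subset E$, which contradicts $\alpha\notin\Phi$.

2) For such $\alpha$, \eqref{sand} gives $I(\alpha P_2)\subset I(M\ssm H_0,\beta H_0)$. The latter set is finite by Lemma~2.2, and $P_2$ is proper.
\end{proof}

\section{Proof of Theorem~1}

\begin{proclaim}{5.1. Lemma}
Let $\eps$ and $A_1,\dots,A_k$ be as in Proposition~4.1, and let $a_i\in N$ map $\dd N\ssm A_i$ into $A_i$. Fix $h_0,\dots,h_r\in G$ and $x,y\in\dd N$. Let $i_1,\dots,i_r$ be independent and uniform in $\{1,\dots,k\}$, and put $\pi=h_0a_{i_1}h_1\cdots a_{i_r}h_r$. Then
$$\PP\bigl(\rho(\pi x,\pi y)>\eps\bigr)\le2^{-r}.$$
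\end{proclaim}

\begin{proof}
We may assume $r\ge1$. For $0\le p<q\le r+1$, let
$$h(p,q)=h_pa_{i_{p+1}}h_{p+1}\cdots a_{i_{q-1}}h_{q-1}$$
be the part of $\pi$ strictly between positions $p$ and $q$. Call $(p,q)$ \emph{bad} in the following situations:
\begin{itemize}
\item $1\le p<q\le r$, and $A_{i_p}$ meets $h(p,q)A_{i_q}$;
\item $p=0$, $q\le r$, and $\diam h(0,q)A_{i_q}>\eps$;
\item $p\ge1$, $q=r+1$, and $A_{i_p}$ meets $h(p,r+1)\{x,y\}$.
\end{itemize}
Conditionally on all the letters at positions other than $p$ and $q$, each of these events has probability at most $1/64$. For the first two this is Proposition~4.1, and for the third the bound is $2/k$.

Start with the list $0,1,\dots,r+1$. While two neighbours in the list form a bad pair, delete those of the two that lie in $\{1,\dots,r\}$. Suppose that the process ends with $0<p_1<\dots<p_l<r+1$, where $l\ge1$. Reading $\pi$ from the right, we see that the images of $x$ and $y$ fall successively into $A_{i_{p_l}},\dots,A_{i_{p_1}}$. So $\pi x$ and $\pi y$ lie in $h(0,p_1)A_{i_{p_1}}$, which has diameter at most $\eps$.

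Otherwise all $r$ positions are deleted, using a collection of at least $r/2$ bad pairs. Label each position according as it is paired with $0$, with $r+1$, with a later position in $\{1,\dots,r\}$, or with an earlier one. The pairs inside $\{1,\dots,r\}$ do not cross, so the labels determine the collection. There are thus at most $4^r$ possible collections.

Fix one of them, with an order in which its pairs can be deleted, and reveal the letters in that order. When a pair is reached, the letters between its members have been revealed and its own letters have not. So all its pairs are bad with probability at most $64^{-r/2}=8^{-r}$. Summing over the collections gives $2^{-r}$.
\end{proof}

\begin{proclaim}{5.2. Lemma}
For each $\eps>0$ there are $\beta>0$ and $j\ge1$ with the following property. If $x,y\in\dd N$ are arbitrary functions of the coset $\tau_nN$, then
$$\PP\bigl(\rho(\tau_nx,\tau_ny)>\eps\bigr)\le(1-\beta/2)^{\lfloor n/j\rfloor}.$$
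\end{proclaim}

\begin{proof}
Choose a loxodromic $b_i$ with $b_i^\pm\in A_i$. By nondegeneracy, there are $l,j_i\ge1$ with $\mu^{*l}(1)>0$ and $\mu^{*j_i}(b_i)>0$. For a large multiple $p$ of $l$, the elements $a_i=b_i^p$ map $\dd N\ssm A_i$ into $A_i$. They all lie in the support of $\mu^{*j}$, where $j=p\max j_i$. So
$$\mu^{*j}=\frac\beta k\sum_i\delta_{a_i}+(1-\beta)\mu'$$
for some $\beta\in(0,1)$ and some probability measure $\mu'$.

Sample each of the first $\lfloor n/j\rfloor$ blocks of $j$ increments from the first summand with probability $\beta$, and from $\mu'$ otherwise. Condition on these choices and on everything except the letters $a_i$ that are drawn. Then $\tau_n$ has the form considered in Lemma~5.1. Its coset $h_0\cdots h_rN$ is fixed, and hence so are $x$ and $y$. The number $r$ of letters is binomial, and $\EE2^{-r}=(1-\beta/2)^{\lfloor n/j\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
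By compactness, there is a $\mu$-stationary measure $\nu$ on $\dd N$. By Furstenberg's martingale theorem~\cite{Fu}, the measures $\tau_n\nu$ converge a.s., and their limit has mean $\nu$. Fix $x\in\dd N$. By Lemma~5.2, the Borel--Cantelli lemma and Fubini's theorem, a.s.\ $\rho(\tau_nx,\tau_ny)\to0$ for $\nu$-almost all $y$. Therefore the point measures $\delta_{\tau_nx}$ converge to $\lim\tau_n\nu$. This limit is thus a point measure $\delta_w$, and $\tau_nx\to w$.

This proves (a) and shows that $(\dd N,\nu)$ is a $\mu$-boundary. The measure $\nu$ is the law of $\lim\tau_nx$, so it is unique. Its support is $G$-invariant, and is therefore all of $\dd N$ by (B5). The atoms of maximal mass would form a finite invariant set, so there are no atoms.

(b) The elements $\gamma_n=\tau_nf\tau_n^{-1}$ are loxodromic, and $\gamma_n^\pm=\tau_nf^\pm\to w$ by (a). In particular, they leave every finite set. Suppose that $\gamma_n\to a\ne w$ and $\gamma_n^{-1}\to b$ along a subsequence. If $b\ne w$, then (B1) gives $\gamma_n^+=\gamma_n\gamma_n^+\to a$, which is false. If $b=w$, take a closed neighbourhood $O$ of $a$ in $\dd N$ that misses $w$. For large $n$ we have $\gamma_nO\subset O$, so $\gamma_n^+\in O$, which is again false.

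(c) Fix distinct points $z_1,z_2\in\dd N$. The coset $\tau_nN$ determines $r_n$, and $\tau_n(r_n^{-1}z_i)=x_nz_i$. Apply Lemma~5.2 to the points $r_n^{-1}z_i$ and $z_1$. Together with the Borel--Cantelli lemma and (a), it gives $x_nz_i\to w$ a.s.\ for $i=1,2$. So $x_n$ leaves every finite set. If $x_n\to a$ and $x_n^{-1}\to b$ along a subsequence, then some $z_i$ differs from $b$, and (B1) gives $a=w$.
\end{proof}

\section{A sufficient condition of maximality}

In this section, $\Gamma$ is a countable group and $\mu$ is a nondegenerate measure of finite entropy on it.

\begin{proclaim}{6.1. Theorem \cite[Theorems 4.5 and 4.6]{Ka}}
Let $\eta$ be the point of a $\mu$-boundary determined by the path, and let $p_n^\eta$ be the conditional law of $\tau_n$ given $\eta$. Then $-\frac1n\log p_n^\eta(\tau_n)$ converges a.s.\ to a constant $h\ge0$. The boundary is maximal if and only if $h=0$.
\end{proclaim}

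We use this in two ways.
\begin{itemize}
\item[(E1)] If the boundary is maximal, there are sets $L_n(\eta)\subset\Gamma$ of size at most $e^{o(n)}$ with $\PP(\tau_n\in L_n)\to1$. Take $L_n=\{g:p_n^\eta(g)\ge e^{-\eps_nn}\}$, with $\eps_n\to0$ slowly.
\item[(E2)] Let $\xi$ be independent of the path. If there are sets $L_n(\xi,\eta)$ of size at most $e^{o(n)}$ with $\limsup\PP(\tau_n\in L_n)>0$, then the boundary is maximal. Indeed, $h>0$ would give $\PP(\tau_n\in L_n)\le o(1)+e^{o(n)}e^{-hn/2}$.
\end{itemize}

Extend the increments to an independent sequence $(g_i)_{i\in\Z}$, and let $\sigma$ be the shift. Let $\eta$ be the point of a $\mu$-boundary determined by $g_1,g_2,\dots$. Let $\xi$ be the point of a $\check\mu$-boundary determined by $g_0^{-1},g_{-1}^{-1},\dots$, where $\check\mu(g)=\mu(g^{-1})$. These points are independent, and $(\xi,\eta)\circ\sigma^n=\tau_n^{-1}(\xi,\eta)$.

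\begin{proclaim}{6.2. Proposition}
Let $\St(\xi,\eta)\subset\Gamma$ be a measurable equivariant family of sets with $\PP(1\in\St(\xi,\eta))>0$. Suppose that there are a constant $K$, a function $\phi:\Gamma\to\Z$, and integer-valued functions $b=b_{\xi,\eta}$ on $\St(\xi,\eta)^2$, measurable in $(\xi,\eta)$, such that for $g,h,k\in\St(\xi,\eta)$:
\begin{itemize}
\item[\rm1)] $b(g,h)+b(h,k)=b(g,k)$;
\item[\rm2)] $b(g,\cdot)$ takes each value at most $K$ times;
\item[\rm3)] $|b(g,h)-\phi(g^{-1}h)|\le K$.
\end{itemize}
Then the $\mu$-boundary is maximal.
\end{proclaim}

\begin{proof}
Let $\Omega_0$ be the event $1\in\St(\xi,\eta)$. By equivariance, $\sigma^{-n}\Omega_0$ is the event $\tau_n\in\St(\xi,\eta)$. Let $t$ be the first return time to $\Omega_0$. Put $Y=\phi(\tau_t)$ on $\Omega_0$, and $Y=0$ elsewhere.

We claim that $Y$ has finite entropy. It is a function of the word $Z$ that equals $(g_1,\dots,g_t)$ on $\Omega_0$ and is empty elsewhere. Let $Q$ be the probability distribution that gives a word $(y_1,\dots,y_l)$ the weight $2^{-l-1}\prod\mu(y_i)$. Kac's formula gives
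$$\EE[t;\Omega_0]=1,\qquad\EE\Bigl[-\sum_{i=1}^t\log\mu(g_i);\,\Omega_0\Bigr]=\Ent(\mu).$$
Hence $\Ent(Y)\le\Ent(Z)\le\EE[-\log Q(Z)]=2\log2+\Ent(\mu)$.

Put $Y_n=\sum_{j=0}^{n-1}Y\circ\sigma^j$. Splitting each term according as its modulus exceeds $L$ or not, we obtain
$$\Ent(Y_n)\le\log(2nL+1)+n\,\Ent\bigl(Y\mathbf1_{|Y|>L}\bigr).$$
The last entropy tends to zero as $L\to\infty$, so $\Ent(Y_n)=o(n)$. Apply Markov's inequality to the information function of $Y_n$. It gives sets $R_n\subset\Z$ of size $e^{o(n)}$ with $\PP(Y_n\in R_n)\to1$.

On $\Omega_0\cap\sigma^{-n}\Omega_0$, summing 1) and 3) over successive visits to $\St(\xi,\eta)$ gives $|b(1,\tau_n)-Y_n|\le Kn$. This event has probability tending to $\PP(\Omega_0)^2>0$. Let $L_n(\xi,\eta)$ be empty outside $\Omega_0$, and on $\Omega_0$ put
$$L_n(\xi,\eta)=\{g\in\St(\xi,\eta):b(1,g)\in R_n+[-Kn,Kn]\}.$$
By 2), this set has at most $K(2Kn+1)|R_n|$ elements. So (E2) applies.
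\end{proof}

\section{Proof of Theorem~2}

\paragraph{Part (a).}
Regard $\Gamma=G/C$ as a subgroup of $\Aut(N)$. The induced measure on $\Gamma$ is nondegenerate and has finite entropy.

In Case~0, the group of inner automorphisms has finite index in $\Gamma$. So $\Gamma$ is a non-elementary hyperbolic group with boundary $\dd N$. By \cite[Theorem~1.1]{CFFT}, the Gromov boundary of such a group, with the hitting measure, is the PF-boundary of every nondegenerate measure of finite entropy. The hitting measure is stationary, so it equals $\nu$.

In Cases 1--3 we verify the hypotheses of Proposition~6.2. Theorem~1, applied to $\check\mu$ and $\mu$, provides the points $\xi$ and $\eta$. Their laws have no atoms, so they lie in $M$ a.s. With the notation of Proposition~4.2, put
$$\St=\St(\xi,\eta)=\{g\in\Gamma:\xi\notin gH_-,\ \eta\in gH_+\}.$$
This family is equivariant. The points $\xi$ and $\eta$ are independent and their laws have full support, so $\PP(1\in\St)>0$.

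For $g,k\in\Gamma$, say that
$$k\text{ \emph{precedes} }g\ \text{ if }gH_0\subset kH_+,\qquad k\text{ \emph{follows} }g\ \text{ if }kH_-\subset gH_0.$$
These relations are invariant under left translation and do not involve $\xi$ or $\eta$. The inclusions $H_+\subset H_0\subset H_-$ are strict. Hence $k$ cannot both precede and follow $g$, no element precedes itself, and two elements cannot follow each other. Part~1) of Proposition~4.2 gives:
\begin{equation}\label{alt}
\text{if $g,k\in\St$ and $g^{-1}k\notin\Phi$, then $k$ precedes or follows $g$.}
\end{equation}
By part~2), the number of $k\in\Gamma$ that follow $g$ and precede $h$ is finite. It depends only on $g^{-1}h$, and we denote it by $D(g^{-1}h)$. If $g,h\in\St$, then all these $k$ lie in $\St$, because $\xi\notin gH_0\supset kH_-$ and $\eta\in hH_0\subset kH_+$.

For $g\in\St$, let $\Lambda(g)$ be the set of elements of $\St$ that precede $g$. By \eqref{alt} and the last remark,
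$$D(g^{-1}h)\le|\Lambda(h)\ssm\Lambda(g)|\le D(g^{-1}h)+|\Phi|\qquad(g,h\in\St).$$
Define
$$b(g,h)=|\Lambda(h)\ssm\Lambda(g)|-|\Lambda(g)\ssm\Lambda(h)|,\qquad\phi(g)=D(g)-D(g^{-1}).$$
The number $b(g,h)$ is the sum of the finitely supported function $\mathbf1_{\Lambda(h)}-\mathbf1_{\Lambda(g)}$. This gives condition~1) of Proposition~6.2. Condition~3) holds with the constant $|\Phi|$.

To check condition~2), let $h,k\in\St$, and suppose that $k$ precedes $h$. Then $hH_0\subset kH_0$, so $\Lambda(k)\subset\Lambda(h)$. The inclusion is strict, because $k$ lies in the second set only. Thus $b(k,h)>0$. So, among $m$ distinct elements on which $b(g,\cdot)$ is constant, none precedes another. Two of them, $h$ and $k$, cannot follow each other, so by \eqref{alt} one of $h^{-1}k$ and $k^{-1}h$ lies in $\Phi$. Counting pairs gives $m(m-1)/2\le m|\Phi|$, that is, $m\le2|\Phi|+1$.

Proposition~6.2 therefore applies with $K=2|\Phi|+1$. This proves (a).

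\paragraph{Part (b).}
The product $\dd N\times\Pi$, with the joint distribution, is a $\mu$-boundary of $G$. By (a) and (E1), its two coordinates determine subsets of $G/C$ and of $G/N$, of size $e^{o(n)}$, that contain the images of $\tau_n$ with probability tending to one. The kernel of $G\to G/C\times G/N$ is the centre of $N$, which is finite. So the preimage of the product of these subsets has size $e^{o(n)}$, and (E2) applies. \qed

\paragraph{7.1. Remark (infinite entropy).}
Chawla and Frisch~\cite{CF} proved the following. Let $G$ be a countable group that has a random walk with nontrivial PF-boundary, and let $\mu$ be nondegenerate. Then some randomized stopping time transforms $\mu$ into a nondegenerate measure $\mu'$ that has a bounded harmonic function which is not $\mu$-harmonic.

This applies to our groups by Theorem~1. By optional stopping, $\nu$ is $\mu'$-stationary, and so it is the unique such measure. All Poisson integrals over $(\dd N,\nu)$ are $\mu$-harmonic. Hence $(\dd N,\nu)$ is not the PF-boundary of $(G,\mu')$. Thus for no pair $(G,N)$ does maximality hold for all nondegenerate measures.

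\section{The stability of normal forms}

\begin{proof}[Proof of Theorem~3]
Apply Theorem~1(c) to the normal subgroup $Q_i$ of $G/G_{i-1}$. It shows that $V_i(\tau_n)$ converges to a point of $\dd Q_i$, that is, to an infinite reduced word.

Let $\Ent(\mu)<\infty$. The PF-boundary of the abelian group $G/G_m$ is trivial, by the Choquet--Deny theorem. By Theorem~2(b), the PF-boundary of $G/G_{i-1}$ is realized by the $i$-th limit word together with the PF-boundary of $G/G_i$. Descending induction on $i$ gives the second assertion.

Finally, bounded harmonic functions of a nondegenerate measure are invariant under the centre of the group. So if the centralizer $C$ of $G_1$ is central, then $G$ and $G/C$ have the same PF-boundary, and Theorem~2(a) applies.
\end{proof}

\end{document}
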